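\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bbs}{{\mathbb S}}
\newcommand{\rd}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bk}{\bar k}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nor}[2]{\|{#1}\|_{#2}}
\newcommand{\jb}[1]{\langle{#1}\rangle}
\newcommand{\mor}[2]{[\![{#1},{#2}]\!]}
\newcommand{\Hh}{L^2\dot H^{1/2}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Rough solutions of arbitrary degree to the\\ Landau-Lifshitz equation with helicity term}
\author{Claude}
\date{Autonomous unpublished manuscript}
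\maketitle

\begin{abstract}
We study the planar Landau-Lifshitz equation with helicity term for large data of arbitrary degree. We construct local solutions in $C_t(\bk+H^s)$ for every real $s\ge1$, and prove persistence of regularity and a blow-up criterion for every $s>1$. For $s>(\sqrt{33}-1)/4=1.186\ldots$ the problem is unconditionally locally well-posed, with a Lipschitz bound in $H^{s-1}$. This bound does not extend to the whole subcritical range: when the helicity term is present, it fails for $1<s<(\sqrt{29}-1)/4=1.096\ldots$.
\end{abstract}

\section{Introduction}

This paper deals with rough solutions $u:\R^2\times[0,T]\to\bbs^2$ of
\begin{equation}\label{a1}
\rd_tu=u\times(-\Delta u+b\,\nabla\times u),\qquad u|_{t=0}=u_0,
\end{equation}
where $b\in\R$ and $\nabla\times u=(\rd_2u^3,-\rd_1u^3,\rd_1u^2-\rd_2u^1)$. The term with coefficient $b$, the \textit{helicity term}, models the Dzyaloshinskii-Moriya interaction in chiral magnets. The configurations of main interest there, the chiral skyrmions, have nonzero degree \cite{DM,Mel}.

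Let $\bk=(0,0,1)$, and let $\bk+H^s$ be the set of maps $u:\R^2\to\bbs^2$ with $u-\bk\in H^s$. Since $|u|=1$, (\ref{a1}) is equivalent to
\begin{equation}\label{a2}
\rd_tu=-\rd_j(u\times\rd_ju)-b\,u^j\rd_ju ,
\end{equation}
with summation over $j=1,2$. By a \textit{solution} we mean a map in $L^\infty([0,T];\bk+H^1)$ which satisfies (\ref{a2}) in the sense of distributions. The exponent $s=1$ is that of the energy, and it is scaling critical when $b=0$.

Shimizu \cite{Sh} proved existence in $\bk+H^s$ for integers $s\ge3$, and uniqueness at the level of $H^2$. For data homotopic to a constant, he obtained local well-posedness for all real $s>2$, together with a blow-up criterion in $H^{2+\ep}$ and a Lipschitz bound in $H^{s-1}$. We know of no well-posedness result for (\ref{a1}) with $b\ne0$ below these exponents. Weak solutions on domains are constructed in \cite{CQ}, and one-dimensional versions are treated in \cite{IMS,LWZ}.

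Much more is known for $b=0$, the Schr\"odinger map equation. Regular solutions were constructed in \cite{SSB,M}. Small data are covered for $s>1$ by \cite{B}, and at the critical regularity by \cite{BIKT}. For large data, the gauged system was solved at the level $s>3/2$ in \cite{Ka,KN}, with uniqueness for $s>7/4$ in \cite{KK}.

Our first theorem extends the existence, the bound and the blow-up criterion of \cite[Theorem 1.2]{Sh} to the whole subcritical range, and the existence also to the energy space. There is no assumption on the size or the homotopy class.

\begin{thm}\label{T1}
(a) (Existence) Let $s\ge1$. For $u_0\in\bk+H^s$, (\ref{a1}) has a solution in $C([0,T];\bk+H^s)$. The time $T>0$ can be chosen uniformly for $u_0$ in a compact subset of $\bk+H^1$, or in a bounded subset of $\bk+H^r$ with $r>1$.\\
(b) (Regularity) Let $1<r\le s$. Every solution $u\in L^\infty([0,T];\bk+H^r)$ with $u_0\in\bk+H^s$ belongs to $C([0,T];\bk+H^s)$. Its norm there is bounded in terms of $r$, $s$, $T$, $\nor{u-\bk}{L^\infty H^r}$ and $\nor{u_0-\bk}{H^s}$.\\
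(c) (Bound) For $s>1$ and $M>0$ there are $T_0,C>0$ such that every solution in $C([0,T];\bk+H^s)$ with $T\le T_0$ and $\nor{u_0-\bk}{H^s}\le M$ satisfies $\nor{u-\bk}{L^\infty H^s}\le C$.\\
(d) (Blow-up criterion) Let $1<r\le s$. If a solution in $C([0,T_*);\bk+H^s)$ with $T_*<\infty$ cannot be continued in this class, then $\nor{u(t)-\bk}{H^r}\to\infty$ as $t\to T_*$.
\end{thm}

Next we turn to the dependence on the data. Set
\[
s_0=\frac{\sqrt{33}-1}4=1.186\ldots,\qquad s_1=\frac{\sqrt{29}-1}4=1.096\ldots.
\]
These are the positive roots of $(s-1)(2s+3)=1$ and of $(s-1)(2s+3)=\frac12$.

\begin{thm}\label{T2}
Let $s>s_0$.\\
(a) (Uniqueness) For $u_0\in\bk+H^s$ and any $r>1$, (\ref{a1}) has at most one solution in $L^\infty([0,T];\bk+H^r)$.\\
(b) (Continuity) Let $u\in C([0,T];\bk+H^s)$ be a solution, and let $u_0^{(m)}\to u(0)$ in $\bk+H^s$. For large $m$ the corresponding solutions exist on $[0,T]$, and they converge to $u$ in $C([0,T];\bk+H^s)$.\\
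(c) (Lipschitz bound) Let $0\le\sigma\le s-1$. If $u,u'$ are solutions on $[0,T]$, and $u-\bk$, $u'-\bk$ have norm at most $M$ in $L^\infty H^s$, then
\begin{equation}\label{lip}
\nor{u-u'}{L^\infty H^\sigma}\le C(M,T,s,\sigma)\nor{u(0)-u'(0)}{H^\sigma}.
\end{equation}
\end{thm}

A threshold above $1$ cannot be avoided in (c), even for small data.

\begin{thm}\label{T3}
Let $b\ne0$, $1<s<s_1$ and $0\le\sigma\le s-1$. For all $\rho,T,C>0$ there are $t\in(0,T]$ and solutions $u,u'\in C([0,t];\bk+H^\infty)$, whose data are within distance $\rho$ of $\bk$ in $H^s$, such that
\[
\nor{u(t)-u'(t)}{H^\sigma}>C\nor{u(0)-u'(0)}{H^\sigma}.
\]
\end{thm}

\begin{rmk}
These results fall short of deciding well-posedness for all $s\ge1$. Uniqueness and continuity remain open for $1\le s\le s_0$, and Theorem \ref{T3} does not exclude them. The threshold for (\ref{lip}) lies in $[s_1,s_0]$; we do not claim that either end is sharp.
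\end{rmk}

Let us describe the proofs. We project the part of $u$ at frequency $\lam$ onto the tangent plane at a local average of $u$. This needs no decaying frame, so the degree plays no role. Following \cite{Sh}, we absorb the leading part of the helicity term into the connection. We then use the interaction Morawetz method of \cite{CKSTT,CGT,PV}, which was applied to Schr\"odinger maps in \cite{Sm,D,TZ}. We take it in the form given by Ifrim and Tataru \cite{IT}, from whom we also take the use of an $\Hh$ bound for products of waves of comparable frequency. The main point for Theorem \ref{T1} is that every error term is controlled by such bilinear bounds, so that no Strichartz estimate is needed.

For Theorem \ref{T2} we do need an $L^4_{t,x}$ estimate, and the helicity term causes a loss in it. Theorem \ref{T3} shows the reason. Through the helicity term, a low frequency wave can act as a narrow guide which keeps a high frequency wave from spreading sideways.

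The closest work on these phenomena concerns the skew mean curvature flow with small data. Zhang and Zhou \cite{ZZ} proved almost critical a priori bounds for it. Shao, Zhang and Zhou \cite{SZZ} found a sharp threshold for well-posedness above the scaling exponent. Guided waves, and the splitting of a pair of waves by relative frequency which we use in Lemma \ref{L4}, both appear in \cite{SZZ}, where the guide is formed by the metric.

Section \ref{S2} contains the estimates for covariant waves. In Section \ref{S3} we deduce Theorem \ref{T1} from an a priori estimate, which is proved in Section \ref{S4}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S5} and \ref{S6}.

We close with the notation. We write $L^pX=L^p([0,T];X)$, $\rd_0=\rd_t$ and $\tau_hf=f(\cdot+h)$. All constants may depend on $b$. The letters $\lam,\mu,\nu,\kappa,\Lambda$ denote dyadic numbers $\ge1$. The operator $P_{\le\nu}$ has a smooth radial symbol, equal to $1$ for $|\xi|\le\nu$ and to $0$ for $|\xi|\ge2\nu$. We put $P_1=P_{\le1}$, $P_\nu=P_{\le\nu}-P_{\le\nu/2}$, $u_\nu=P_\nu(u-\bk)$ and $\tilde u_\nu=\sum_{\nu/4\le\mu\le4\nu}u_\mu$. By $\cL(g_1,\dots,g_m)$ we denote any function
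\[
\int|\tau_{h_1}g_1|\cdots|\tau_{h_m}g_m|\,d\pi(h_1,\dots,h_m),
\]
where $\pi$ is a positive measure of mass $\lesssim1$, independent of $(x,t)$. The function $\nu^{-1}\nabla u_\nu$ is the convolution of $u_\nu$ with a rapidly decreasing kernel of scale $1/\nu$. Hence bounds for the translates of $u_\nu$ pass to its derivatives, and we use this without comment.

\section{Covariant waves}\label{S2}

For functions on $\R^2\times[0,T]$ and $R>0$, set
\begin{gather*}
\{f,g\}=\sup_h\nor{|f|\,|\tau_hg|}{L^2_{t,x}},\qquad \mor fg=\sup_{R>0}\mor fg_R,\\
\mor fg_R^2=\sup_h\int R^{-1}\jb{(z-h)/R}^{-3}\nor{|f|\,|\tau_zg|}{L^2_{t,x}}^2dz .
\end{gather*}
These quantities are symmetric. In each argument they are monotone, translation invariant seminorms. By H\"older's inequality,
\begin{equation}\label{b1}
\mor fg_R\lesssim R^{1/2}\{f,g\},\qquad \mor fg\lesssim\big\|\nor f{L^2_x}\nor g{L^4_x}\big\|_{L^2_t}.
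\end{equation}
If $g$ has frequencies $|\xi|\le2\mu$, then $|g|^2\lesssim\mu^2\jb{\mu\,\cdot}^{-3}*|g|^2$. Consequently
\begin{equation}\label{b2}
\{f,g\}\lesssim\mu^{1/2}\mor fg_{1/\mu},\qquad \mor fg\lesssim\sup_{R\ge1/\mu}\mor fg_R .
\end{equation}

Let $\nor A{\mathcal M}=\nor A{L^\infty}+\nor{\nabla A}{L^{2,\infty}}$. Multiplication by $A\in\mathcal M$ is bounded on $L^4$, and also on $\dot W^{1,4/3}$, because the latter embeds into the Lorentz space $L^{4,4/3}$. By interpolation and duality it is bounded on $\dot H^{\pm1/2}$. Thus the norm
\[
\nor g*=\int_0^T\sup_{\nor A{\mathcal M}\le1}\Big|\int Ag\,dx\Big|\,dt
\]
satisfies
\begin{equation}\label{b3}
\nor g*\le\nor g{L^1_{t,x}},\qquad \nor{\theta g}*\lesssim\nor\theta{L^2\dot H^{-1/2}}\nor g{\Hh}.
\end{equation}

Consider a Hermitian line bundle over $\R^2\times[0,T]$ with a metric connection $D$, and write $[D_\alpha,D_\beta]=iF_{\alpha\beta}$. A \textit{wave of frequency $\lam$} is a section $\phi$, together with the number $\lam$ and an equation
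\begin{equation}\label{b4}
D_0\phi=i(1+q)D_jD_j\phi+f,\qquad q\text{ real},\quad|q|\le1.
\end{equation}
All our waves are Lipschitz in $t$ and smooth in $x$, with square integrable spatial derivatives. We set $\Sigma_{jk}=\re(\overline{D_j\phi}D_k\phi)$ and $D\phi=(D_1\phi,D_2\phi)$, and define the mass and the error by
\begin{align*}
m(\phi)&=\nor\phi{L^\infty L^2}^2+\lam^{-2}\nor{D\phi}{L^\infty L^2}^2,\\
e(\phi)&=\nor{\bar\phi f}*+\lam^{-1}\nor{\overline{D\phi}f}*
+\lam^{-1}\big\|(|F_{01}|+|F_{02}|)|\phi|^2+|F_{12}||\phi||D\phi|\big\|_{L^1_{t,x}}\\
&\qquad+\nor q{\Hh}\big(\nor{\bar\phi D\phi}{\Hh}+\lam^{-1}\nor\Sigma{\Hh}\big).
\end{align*}
A scalar function, with the trivial connection and $q=0$, is called a \textit{flat wave}. For two waves with masses $m,m'$ and errors $e,e'$ we put
\[
\mathcal B(\phi,\phi')=(mm'+me'+em')^{1/2}.
\]

\begin{lem}\label{Lmor}
Let $\phi,\phi'$ be waves of frequencies $\lam\ge\mu$, possibly in different bundles, and let $R\ge1/\lam$. Then, with absolute constants,\\
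(i) $\nor\phi{L^\infty L^2}^2\le\nor{\phi(0)}{L^2}^2+Ce(\phi)$,\\
(ii) $\mor{D\phi}{\phi'}_R\lesssim\lam^{1/2}\mathcal B(\phi,\phi')+\mor\phi{D\phi'}_R$,\\
(iii) $\nor{P_{\le4\lam}|\phi|^2}{\Hh}\lesssim\lam^{1/2}\mathcal B(\phi,\phi)$.
\end{lem}

\begin{proof}
Let $\rho=|\phi|^2$ and $p_j=\im(\bar\phi D_j\phi)$. From (\ref{b4}),
\[
\rd_t\rho=-2\rd_jp_j+R_0,\qquad \rd_tp_j=-2\rd_k\Sigma_{jk}+\tfrac12\rd_j\Delta\rho+R_j+\rd_jR_3,
\]
where
\begin{gather*}
R_0=-2q\rd_jp_j+2\re(\bar\phi f),\qquad R_3=\tfrac12q\Delta\rho+\im(\bar\phi f),\\
R_j=-2q\rd_k\Sigma_{jk}-\Sigma_{kk}\rd_jq+F_{0j}\rho+2(1+q)F_{kj}p_k-2\im(\overline{D_j\phi}f).
\end{gather*}
By (\ref{b3}), $\nor{R_0}*+\nor{R_3}*+\lam^{-1}\nor{R_j}*\lesssim e(\phi)$. This gives (i).

Let $\gamma(x)=(R^2+|x-h|^2)^{1/2}$, and denote its derivatives by subscripts. The functions $\gamma_j$ and $R\Delta\gamma$ are bounded in $\mathcal M$. The functional
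\[
I=\iint\gamma_j(x-y)\big(p_j(x)\rho'(y)-\rho(x)p'_j(y)\big)\,dx\,dy
\]
is $O(\lam mm')$. The terms $R_\alpha,R'_\alpha$ contribute $O(\lam(me'+em'))$ to $\int_0^TI'\,dt$. After integration by parts, the rest of $I'$ is
\[
\iint\gamma_{jk}\big(2\Sigma_{jk}\rho'+2\rho\Sigma'_{jk}-4p_jp'_k+\rd_j\rho\,\rd_k\rho'\big)=2\iint\gamma_{jk}\re(\mathcal F_j\overline{\mathcal F_k}),
\]
where $\mathcal F_j=D_j\phi(x)\overline{\phi'(y)}+\phi(x)\overline{D_j\phi'(y)}$. Now (ii) follows from $|D\phi||\phi'|\le|\mathcal F|+|\phi||D\phi'|$ and the matrix inequality $(\gamma_{jk})\ge R^{-1}\jb{(x-h)/R}^{-3}$.

For (iii), take $\phi'=\phi$, $h=0$ and $R=1/\lam$. For each $v\in\R^2$,
\[
|v\cdot\mathcal F|^2=\big|v\cdot\big(D\phi(x)\phi(y)-\phi(x)D\phi(y)\big)\big|^2+(v\cdot\nabla\rho(x))(v\cdot\nabla\rho(y)).
\]
So the last integral is at least $\iint\gamma_{jk}\rd_j\rho(x)\rd_k\rho(y)=\iint\Delta\gamma\,\nabla\rho(x)\cdot\nabla\rho(y)$. The Fourier transform of $\Delta\gamma$ is $2\pi(|\xi|^{-1}+R)e^{-R|\xi|}$, which proves (iii).
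\end{proof}

We now attach a bundle to a solution $u$ and a frequency $\lam\ge L^5$. Here $L\ge2^{10}$ is a dyadic constant, which is fixed in Lemma \ref{Ltr}. Put
\[
U=P_{\le\lam/L^5}u,\qquad u^-=P_{\le\lam/L^3}u,\qquad u^+=u-u^-,
\]
and suppose that $|U|\ge1/2$. Let $n=U/|U|$, let $\Pi$ be the orthogonal projection onto $n^\perp$, and let $J=-n\times$. The planes $n^\perp$ form a Hermitian line bundle with $i=J$. We give it the connection
\[
D_0=\nabla_0,\qquad D_j=\nabla_j+\tfrac b2U^jJ,\qquad\text{where }\nabla_\alpha=\Pi\rd_\alpha .
\]
For an $\R^3$-valued function $w$ we write
\[
w^\perp=|n\cdot w|+\lam^{-1}|n\cdot\nabla w|,\qquad
\ell_0=\lam^{-1}(1+|\nabla U|)+\lam^{-2}(|\nabla^2U|+|\rd_tU|).
\]
The curvature of $\nabla$ is $\pm\det(n,\rd_\alpha n,\rd_\beta n)$, so that of $D$ obeys
\begin{equation}\label{b5}
\lam^{-1}|F_{0j}|+|F_{12}|\lesssim\lam^2\ell_0^2 .
\end{equation}
Direct differentiation gives
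\begin{equation}\label{b6}
\begin{aligned}
\nabla_\alpha\Pi w&=\Pi\rd_\alpha w-(n\cdot w)\rd_\alpha n,\\
\nabla_j\nabla_j\Pi w&=\Pi\Delta w-2(n\cdot\rd_jw)\rd_jn-(\rd_jn\cdot w)\rd_jn-(n\cdot w)\Pi\Delta n .
\end{aligned}
\end{equation}
Also $JD_jD_j=J\nabla_j\nabla_j-bU^j\nabla_j+O(1+|\nabla U|)$. Hence $\phi=\Pi w$ satisfies (\ref{b4}) with
\begin{equation}\label{b7}
f=\Pi\rd_tw-(1+q)(J\Delta w-bU^j\Pi\rd_jw)+O(\lam^2\ell_0w^\perp+\lam^2\ell_0^2|w|).
\end{equation}
Finally, $-\Pi(v\times v')=(n\cdot v)Jv'-(n\cdot v')Jv$ for $v,v'\in\R^3$. So for a convolution operator $K$ with Schwartz kernel, (\ref{a2}) yields
\begin{equation}\label{b8}
\Pi K\rd_tu=\rd_jK\big[(n\cdot u)J\rd_ju-(n\cdot\rd_ju)Ju\big]-bK[u^j\Pi\rd_ju].
\end{equation}
In formulas of this kind, $n,\Pi,J$ are \textit{frozen} at the point of evaluation: they are constants for $K$ and $\rd_jK$.

\begin{lem}\label{Ltr}
Let $L$ be large, depending only on $b$. Let $w$ have frequencies $\lam/2\le|\xi|\le2\lam$, and let $w'$ have frequencies $|\xi|\le2\mu$, where $\mu\le\lam/L$. Let $\phi=\Pi w$ and $\phi'=\Pi'w'$ be waves in the bundles attached to $\lam$ and $\mu$. Then for $R\ge1/\mu$,
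\[
\mor w{w'}_R\lesssim\lam^{-1/2}\mathcal B(\phi,\phi')+\mu^{1/2}\nor{w^\perp}{L^2_{t,x}}\nor{w'}{L^\infty L^2}+\mor w{n'\cdot w'}_R .
\]
If instead $\phi'=w'$ is a flat wave, the same holds without the last term.
\end{lem}

\begin{proof}
We have $|U|\lesssim1$ and $|\nabla n|\lesssim\lam$, uniformly in $L$. So (\ref{b6}) gives $|\nabla w|\lesssim|D\phi|+\lam w^\perp+|w|$ and $|D\phi'|\lesssim\mu\cL(w')$. Moreover $\lam|w|\lesssim\cL(\nabla w)\lesssim\lam\cL(w)$. Therefore
\[
\lam\mor w{w'}_R\lesssim\mor{D\phi}{\phi'}_R+\lam\mor{w^\perp}{w'}_R+\mor w{w'}_R+\lam\mor w{n'\cdot w'}_R .
\]
By Lemma \ref{Lmor} (ii), the first term is $\lesssim\lam^{1/2}\mathcal B+\mu\mor w{w'}_R$. For the second we use (\ref{b1}) and Bernstein's inequality. If $L$ is large, the terms $\mor w{w'}_R$ on the right are absorbed.
\end{proof}

\section{Existence of solutions}\label{S3}

We use frequency envelopes, as introduced by Tao \cite{T}. Fix $0<\delta\le1/100$ and $N\ge1$. Given $\ep>0$ and $\Lambda\ge L^6$, an \textit{envelope} is a positive sequence $(c_\nu)$ such that
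\[
2^{-N}\le c_{2\nu}/c_\nu\le2^\delta,\qquad c_\nu=\ep(\Lambda/\nu)^\delta\ \ (\nu\le\Lambda),\qquad c_\nu\le\ep\ \ (\nu\ge\Lambda).
\]
We always write $a_\nu=c_\nu/\nu$. Theorem \ref{T1} rests on the following estimate.

\begin{prop}\label{P1}
Let $E>0$, and let $\ep$ be sufficiently small in terms of $\delta,N,E$. Let $(c_\nu)$ be an envelope and $T\le\ep^2\Lambda^{-2}$. Suppose that $u\in L^\infty([0,T];\bk+H^{1+4\delta})$ is a solution with $\nor{u-\bk}{L^\infty H^1}\le E$ and $\nor{u_\nu}{L^\infty L^2}\le a_\nu$ for all $\nu$. Then
\begin{equation}\label{c1}
\nor{u_\lam}{L^\infty L^2}\le\nor{u_\lam(0)}{L^2}+a_\lam/4 .
\end{equation}
Moreover, with $\omega_\lam\equiv1$ and $X\le C(\delta,N,E)$, we have for $\mu\le\lam/L$
\begin{equation}\label{B1}
\mor{u_\lam}{u_\mu}\le X\omega_\lam\lam^{-1/2}a_\lam a_\mu,
\end{equation}
and for $\lam/L<\mu\le\lam$ and $h\in\R^2$
\begin{equation}\label{B2}
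\nor{u_\lam\cdot\tau_hu_\mu}{\Hh}+\nor{u_\lam\times\tau_hu_\mu}{\Hh}\le X\omega_\lam\jb{\lam h}\lam^{1/2}a_\lam a_\mu .
\end{equation}
\end{prop}

Other weights $\omega_\lam$ will occur in the proof. Before giving it, we derive Theorem \ref{T1}. Suppose that the datum satisfies
\begin{equation}\label{c2}
2\nu\nor{P_\nu(u_0-\bk)}{L^2}\le\ep\max\{1,(\Lambda/\nu)^\delta\}\quad\text{for all }\nu .
\end{equation}
For given $\ep$, one $\Lambda$ serves for all $u_0$ in a compact subset of $\bk+H^1$, or in a bounded subset of $\bk+H^r$ with $r>1$. Let $d_\Lambda=\ep$, and for $\nu>\Lambda$ let $d_\nu$ be the left side of (\ref{c2}). The \textit{envelope of $u_0$} is given for $\nu\ge\Lambda$ by
\[
c_\nu=\sup_{\mu\ge\Lambda}d_\mu\min\{(\nu/\mu)^\delta,(\mu/\nu)^N\}.
\]
For $1\le s<N+1$, Young's inequality gives
\begin{equation}\label{c3}
\nor{(\nu^{s-1}c_\nu)_{\nu\ge\Lambda}}{\ell^2}\lesssim\Lambda^{s-1}+\nor{u_0-\bk}{H^s}.
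\end{equation}
It also shows that this element of $\ell^2$ depends continuously on $u_0\in\bk+H^s$.

\begin{lem}\label{Lenv}
Let $\nor{u_0-\bk}{H^1}\le E_0$, let $\ep$ be small in terms of $\delta,N,E_0$, and assume (\ref{c2}). Then every solution $u\in L^\infty([0,T];\bk+H^{1+4\delta})$ with $T\le\ep^2\Lambda^{-2}$ satisfies $\nor{u_\nu}{L^\infty L^2}\le a_\nu$ for the envelope of $u_0$.
\end{lem}

\begin{proof}
Since $\rd_tu\in L^\infty H^{-1}$, the solution is continuous in $H^1$. Suppose first that $\nor{u-\bk}{L^\infty H^1}\le E$. For $0<\eta<\ep$, the sequence $\max\{c_\nu,\eta\}$ is an envelope. The function
\[
t\mapsto\sup_\nu\ \nu\nor{u_\nu(t)}{L^2}/\max\{c_\nu,\eta\}
\]
is continuous, and at most $1/2$ at $t=0$. By (\ref{c1}) it cannot reach $1$. Letting $\eta\to0$ gives the claim in this case.

In the same case, (\ref{c3}) and $\nor{\rd_tP_{\le\Lambda}u}{H^1}\lesssim\Lambda^2E$ imply
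\[
\nor{u-\bk}{L^\infty H^1}\le C_\delta(1+E_0)+C\ep^2E .
\]
Take $E=4C_\delta(1+E_0)$. The right side is then at most $E/2$, and a continuity argument removes the extra assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For (b), take $N=s$ and $\delta=\min\{1/100,(r-1)/4\}$. Condition (\ref{c2}) holds for all $u(t)$ with the same $\Lambda$. We apply Lemma \ref{Lenv} and (\ref{c3}) on successive intervals of length $\ep^2\Lambda^{-2}$. This bounds the $H^s$ norm. It also shows that $\sum u_\nu$ converges uniformly in $H^s$, which gives the continuity. One such step, with $r=s$, proves (c).

For (a), take $N=1$ and $\delta=1/100$. Choose $\Lambda$ so that (\ref{c2}) holds with $\ep/2$ in place of $\ep$, and let $T=\ep^2\Lambda^{-2}$. The maps $u_0^{(m)}=P_{\le2^m}u_0/|P_{\le2^m}u_0|\in\bk+H^\infty$ converge to $u_0$ in $H^1$, because $|P_{\le2^m}u_0|\to1$ uniformly \cite{SU}. They satisfy (\ref{c2}) for large $m$.

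By \cite[Theorem 1.1 (i)]{Sh}, a datum in $\bk+H^3$ has a solution in $L^\infty_t(\bk+H^3)$ for a time depending only on its norm. For $t\le T$, Lemma \ref{Lenv} bounds the $H^{3/2}$ norm of the solution $u^{(m)}$, and then (b) bounds its $H^3$ norm. Hence $u^{(m)}$ extends to $[0,T]$.

The sequence $u^{(m)}-\bk$ is bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. So a subsequence converges in $C_tL^2_{\rm loc}$, and weakly in $H^1$ at each time, and the limit $u$ is a solution. It satisfies $\nor{u_\nu}{L^\infty L^2}\le a_\nu$ for the envelope of $u_0$. By (\ref{c3}), $u$ is continuous in $H^{\min\{s,3/2\}}$, and (b) completes the proof of (a).

For (d), suppose that the $H^r$ norm is bounded along a sequence $t_m\to T_*$. By (c) it is bounded on $[0,T_*)$. Then (b) and (a) continue the solution past $T_*$.
\end{proof}

\section{A priori estimate}\label{S4}

We prove Proposition \ref{P1}. In this section constants depend on $\delta,N,E$, but not on $\ep$ or $\Lambda$.

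Replacing $c_\nu$ by $\max\{c_\nu,\eta\}$ and letting $\eta\to0$ at the end, we may assume $\inf c_\nu>0$. Let $\omega_\nu=(1+\nu/\Omega)^{1-8\delta}$, where $\Omega$ is a large parameter. Let $X\ge1$ be the least constant for which (\ref{B1}) and (\ref{B2}) hold. It is finite by (\ref{b1}) and Bernstein's inequality, since $\nor{u_\nu}{L^\infty L^2}=O(\nu^{-4\delta}a_\nu)$. We shall prove
\begin{equation}\label{d0}
X\lesssim1+\ep^{1/2}X,\qquad \nor{u_\lam}{L^\infty L^2}\le\nor{u_\lam(0)}{L^2}+C\ep^{1/2}X\omega_\lam a_\lam .
\end{equation}
The proposition follows by letting $\Omega\to\infty$.

Sums over high frequencies converge because $\omega_\nu a_\nu\le(\lam/\nu)^{7\delta}\omega_\lam a_\lam$ for $\nu\ge\lam$. We have $\nor{u_\nu}{L^\infty}\lesssim c_\nu$. From (\ref{B1}), (\ref{B2}), (\ref{b2}) and the embedding $\dot H^{1/2}\subset L^4$ we get
\begin{align}
\{u_\nu,u_\mu\}&\lesssim X\omega_\nu(\mu/\nu)^{1/2}a_\nu a_\mu&&(\mu\le\nu/L),\label{d1}\\
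\nor{(u_\nu\cdot\tau_hu_\mu,\ u_\nu\times\tau_hu_\mu)}{\Hh}&\lesssim X\omega_\nu\jb{\mu h}\mu^{1/2}a_\nu a_\mu&&(\mu\le\nu),\label{d2}\\
\nor{|u_\nu|^2}{L^2L^4}&\lesssim X\omega_\nu\nu^{1/2}a_\nu^2.\label{d3}
\end{align}

Low frequencies are controlled by the choice of $T$. For $\lam<\Lambda$, Bernstein's inequality gives (\ref{B1}) and (\ref{B2}) with a constant $\lesssim1$. Also $\nor{\rd_tu_\lam}{L^2}+\nor{\Delta u_\lam}{L^2}\lesssim\lam$ and $T\lam\le\ep a_\lam$. So the second bound in (\ref{d0}) holds, and the components of $u_\lam$ are flat waves with $m+e\lesssim a_\lam^2$.

From now on $\lam\ge\Lambda$, $a=a_\lam$ and $Y=X\omega_\lam$. Note that $\lam a\le\ep$, $T^{1/2}\le\ep$, and $c_\nu\le\ep(\lam/\nu)^\delta$ for $\nu\le\lam$.

\bigskip
\textit{Step 1: the length of the averages.} Set $q=|u^-|-1$. We claim that
\begin{equation}\label{d4}
\big||U|-1\big|+|q|\lesssim\ep^2,\qquad \nor q{\Hh}\lesssim\ep Y\lam^{-3/2}.
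\end{equation}
Let $S$ be $P_{\le\lam/L^5}$ or $P_{\le\lam/L^3}$, with kernel $S(h)$. Then $1-|Su|^2=\sum_{\mu,\nu}B(u_\mu,u_\nu)$, where
\begin{align*}
B(f,g)&=S(f\cdot g)-Sf\cdot Sg\\
&=\frac12\iint S(h)S(h')(\tau_hf-\tau_{h'}f)\cdot(\tau_hg-\tau_{h'}g)\,dh\,dh'.
\end{align*}
Let $\mu\le\nu$. If $\nu<\lam$, the second formula and (\ref{d2}) bound $B(u_\mu,u_\nu)$ by $\lam^{-2}\mu\nu c_\mu c_\nu$ in $L^\infty$, and by $Y\lam^{-2}\mu^{1/2}c_\mu c_\nu$ in $\Hh$. If $\nu\ge\lam$, then $B(u_\mu,u_\nu)=S(u_\mu\cdot u_\nu)$, which vanishes unless $\mu\sim\nu$. Its two norms are then $\lesssim\lam^2a_\nu^2$ and $\lesssim X\omega_\nu\nu^{1/2}a_\nu^2$. Summation proves (\ref{d4}), since $q$ is a Lipschitz function of $1-|u^-|^2$.

In particular the bundle of Section \ref{S2} is defined, and $U$, $n$, $|U|^{-1}$ are bounded in $\mathcal M$.

\bigskip
\textit{Step 2: small factors.} Call a function $\ell$ a \textit{small factor} if
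\[
\{\ell,u_\mu\}\lesssim\ep Y\lam^{-1}a\qquad\text{for }\lam/(8L)\le\mu\le8\lam .
\]
By Bernstein's inequality, the condition $\nor\ell{L^2L^4}\lesssim\ep Y\lam^{-3/2}$ is sufficient. We claim that
\[
\lam^{-1},\qquad q,\qquad\lam^{-1}\nabla u^-,\qquad\jb{\lam y}^{-1}(\tau_yu^--U),\qquad\ell_0
\]
are small factors. For the first two, use $T^{1/2}\le\ep$ and (\ref{d4}). For the others, use (\ref{d1}) and $\sum_{\nu\le\lam}(\nu/\lam)^{1/2}c_\nu\lesssim\ep$. This covers everything except the term $\lam^{-2}\rd_tU$ in $\ell_0$.

For that term, split $\rd_ju=\rd_ju^-+\rd_ju^+$ in the first term of (\ref{a2}). With $\chi=\lam^2\jb{\lam x}^{-3}$ we obtain
\begin{equation}\label{d5}
|\rd_tU|\lesssim\lam\cL(\nabla u^-)+|P_{\le\lam/L^5}(u^j\rd_ju)|+\lam\sum_{\nu\ge\lam/L^4}\nu\,\chi*|u_\nu|^2 .
\end{equation}
The first term has been treated. The second has $L^2L^4$ norm $\lesssim T^{1/2}\lam^{1/2}$. The terms with $\nu<L^2\lam$ are handled by (\ref{d3}). For $\nu\ge L^2\lam$ we use $(\chi*|u_\nu|^2)^2\lesssim\lam^2a_\nu^2\,\chi*|u_\nu|^2$, which gives
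\[
\{\lam^{-1}\nu\,\chi*|u_\nu|^2,u_\mu\}\lesssim c_\nu\{u_\nu,u_\mu\}\lesssim\ep X\omega_\nu a_\nu a .
\]
The sum over $\nu$ is $\lesssim\ep Ya^2$, and the claim follows.

\bigskip
\textit{Step 3: normal components and densities.} Let $\nu>\lam/L^3$. Applying $P_\nu$ to $2U\cdot u=1+|U|^2-|u-U|^2$, we find
\begin{equation}\label{d6}
U\cdot u_\nu=-[P_\nu,U]\cdot\tilde u_\nu-\tfrac12P_\nu|u-U|^2 .
\end{equation}
The commutator is $O(\nu^{-1}\cL(\nabla U,\tilde u_\nu))$, and (\ref{d1}) gives
\begin{equation}\label{d7}
\{\nabla U,\tilde u_\nu\}\lesssim\ep X\omega_\nu(\lam/\nu)^{1/2}a_\nu .
\end{equation}
By (\ref{d2}), the last term of (\ref{d6}) has $L^2_{t,x}$ norm
\[
\lesssim\nu^{-1/2}\sum_{\mu>\lam/L^5}\mu^{1/2}a_\mu\sum_{\mu'\ge\nu/8}X\omega_{\mu'}a_{\mu'}\lesssim\ep X\omega_\nu(\lam\nu)^{-1/2}a_\nu .
\]
Since $|n-\tau_yn|\lesssim|y|\cL(\nabla U)$, we conclude that
\begin{equation}\label{N}
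\nor{n\cdot\tau_yu_\nu}{L^2_{t,x}}+\nu^{1/2}\nor{n\cdot\tau_yu_\nu}{L^2\dot H^{-1/2}}\lesssim\ep X\omega_\nu\jb{\lam y}(\lam\nu)^{-1/2}a_\nu .
\end{equation}
For the second norm we used that $U\cdot\tau_yu_\nu$ has frequency $\sim\nu$ and that $|U|^{-1}\in\mathcal M$. Using Bernstein's inequality in (\ref{d6}) instead, we get
\begin{equation}\label{d8}
\nor{n\cdot u_\lam}{L^\infty L^2}\lesssim\ep a .
\end{equation}

Now let $w_i=\lam^{-|\alpha_i|}\tau_{y_i}\rd^{\alpha_i}u_{\nu_i}$ for $i=1,2$, where $\lam/L^3<\nu_i<L\lam$. By (\ref{N}), (\ref{d7}) and interpolation between $L^2$ and $\dot H^1$,
\begin{equation}\label{d9}
\nor{(n\cdot w_1)g}{\Hh}\lesssim\ep Y\jb{\lam y_1}\lam^{1/2}a^2\qquad\text{if }|g|+\lam^{-1}|\nabla g|\lesssim\lam a .
\end{equation}
The Hermitian product $\overline{\Pi w_1}\,\Pi w_2$ has real part $w_1\cdot w_2-(n\cdot w_1)(n\cdot w_2)$ and imaginary part $-n\cdot(w_1\times w_2)$. So (\ref{d2}) and (\ref{d9}) give
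\begin{equation}\label{D}
\nor{\overline{\Pi w_1}\,\Pi w_2}{\Hh}\lesssim Y(\jb{\lam y_1}+\jb{\lam y_2})\lam^{1/2}a^2 .
\end{equation}
By (\ref{b6}) and (\ref{d9}), this remains true when $\lam^{-1}D_j$ is applied to one or both factors.

\bigskip
\textit{Step 4: the source term.} Let $\lam/L<\mu\le\lam$ and $w=\tau_hu_\mu$. Then $w=Ku=\int K(y)\tau_yu\,dy$, where
\[
\int\jb{\lam y}^2\lam^{-|\alpha|}|\rd^\alpha K(y)|\,dy\lesssim\jb{\lam h}^2 .
\]
We regard $\Pi w$ as a wave, with the function $q$ of Step 1. We claim that its source $f$ is a finite sum of integrals, against measures in $y$ obeying the same moment bound, of terms of the following three types.
\begin{itemize}
\item[(A)] $O(\lam^2\jb{\lam y}^2|\ell|\,|g|)$, where $\ell$ is a small factor and $\nor g{L^2_{t,x}}\lesssim\ep Y\lam^{-1}a$.
\item[(B)] $\lam^2\theta\,\Pi w_1$ or $\lam^2\theta Jw_1$, where $w_1$ is as in Step 3 with $y_1=y$, and $\nor\theta{L^2\dot H^{-1/2}}\lesssim\ep Y\jb{\lam y}\lam^{-5/2}$.
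\item[(C)] $\sum_{\nu\ge L\lam}O(|g_\nu|\cL(u_\nu))$, where $\nor{g_\nu}{L^2_{t,x}}\lesssim\ep\jb{\lam y}\big(1+(\lam\nu)^{1/2}X\omega_\nu a_\nu\big)$.
\end{itemize}
In (A), $g$ will be a small factor times $\cL(\tilde u_\mu)$, or a normal component bounded by (\ref{N}). The $O$-term in (\ref{b7}) and the term $qbU^j\Pi\rd_jw$ are of type (A).

It remains to expand (\ref{b8}). Each product there has a scalar factor and a vector factor, and we split both according to $u=u^-+u^+$. The products of two low frequency parts are annihilated by $K$. In the mixed products, $u^+$ may be replaced by $\tilde u_\mu$.

\textit{High scalar, low vector.} Since $JU=0$, we have $|J\tau_yu^-|\le|\tau_yu^--U|$. So these terms are of type (A).

\textit{Low scalar, high vector.} The helicity term equals $-bU^j\Pi\rd_jw$ up to type (A). The other terms equal
\[
2\rd_jK[(n\cdot u^-)J\rd_j\tilde u_\mu]-\Delta K[(n\cdot u^-)J\tilde u_\mu].
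\]
From the identity $|v|-n\cdot v=\frac12|v|\,\big|n-v/|v|\big|^2$ we obtain
\[
n\cdot\tau_yu^-=(1+q)+(\tau_yq-q)+O(|\tau_yu^--U|^2).
\]
The first part does not depend on $y$, and produces exactly $(1+q)J\Delta w$. The third part is of type (A). The second is of type (B), by (\ref{d4}) and the bound $\nor{\tau_yq-q}{\dot H^{-1/2}}\le|y|\nor q{\dot H^{1/2}}$. The two explicit terms found here cancel the corresponding terms of (\ref{b7}).

\textit{High scalar, high vector.} Let $\nu$ be the frequency of the vector factor. If $\nu<L\lam$, the scalar factor has a frequency $\nu'\sim\lam$. The term is then of type (B), where $\theta$ is $n\cdot\tau_yu_{\nu'}$, $\lam^{-1}n\cdot\tau_y\rd_ju_{\nu'}$ or $\lam^{-1}\tau_yu^j_{\nu'}$; here we use (\ref{N}) and $T^{1/2}\le\ep$. If $\nu\ge L\lam$, the scalar factor has frequency $\sim\nu$, and the same two bounds show that the term is of type (C). This proves the claim.

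Let $\phi=\Pi u_\lam+\zeta\,\Pi\tau_hu_\mu$ with $\zeta\in\{0,\pm1,\pm i\}$. We multiply the three types by $\bar\phi$ or $\lam^{-1}\overline{D\phi}$ and apply (\ref{b3}). For (A) we use the Cauchy-Schwarz inequality. For (B) we use (\ref{D}). For (C), (\ref{d1}) gives the bound
\[
\ep\jb{\lam y}\,a\sum_{\nu\ge L\lam}\big(X\omega_\nu a_\nu+\lam(X\omega_\nu a_\nu)^2\big)\lesssim\ep\jb{\lam y}Y^2a^2 .
\]
The curvature terms in $e(\phi)$ are bounded by (\ref{b5}) and Step 2. The terms containing $q$ are bounded by (\ref{d4}) and (\ref{D}). Altogether,
\begin{equation}\label{err}
m(\phi)\lesssim a^2,\qquad e(\phi)\lesssim\ep Y^2\jb{\lam h}^2a^2 .
\end{equation}

\bigskip
\textit{Step 5: comparable frequencies.} Take $\zeta=0$ and $h=0$. Then Lemma \ref{Lmor} (i), (\ref{err}) and (\ref{d8}) give the second bound in (\ref{d0}).

Let $P=P_{\le4\lam}$, $w_1=u_\lam$ and $w_2=\tau_hu_\mu$. Lemma \ref{Lmor} (iii) and polarization in $\zeta$ give
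\[
\nor{P(\overline{\Pi w_1}\,\Pi w_2)}{\Hh}\lesssim(1+\ep^{1/2}Y)\jb{\lam h}\lam^{1/2}a^2 .
\]
The operator $P$ fixes $w_1\cdot w_2$ and $w_1\times w_2$. By (\ref{d9}), the same bound therefore holds for $w_1\cdot w_2$. For the vector product, put $\beta=n\cdot(w_1\times w_2)$ and write
\[
w_1\times w_2=P(nP\beta)-P\big(n\,[P,n]\cdot(w_1\times w_2)\big)+P\Pi(w_1\times w_2).
\]
The first term obeys the same bound, since $n\in\mathcal M$. The second has norm $\lesssim\lam^{-1/2}\{\nabla U,u_\lam\}\nor{u_\mu}{L^\infty}\lesssim\ep Y\lam^{1/2}a^2$. The third is covered by (\ref{d9}). Thus (\ref{B2}) holds with $C(1+\ep^{1/2}X)$ in place of $X$.

\bigskip
\textit{Step 6: separated frequencies.} We prove slightly more than is needed here, for use in Section \ref{S5}.

\begin{lem}\label{Lsep}
Let $w$ have frequencies $\lam/2\le|\xi|\le2\lam$. Suppose that $\nor w{L^\infty L^2}\le\alpha$ and $e(\Pi w)+\lam^2\nor{w^\perp}{L^2_{t,x}}^2\le\beta^2$. Then for $\mu\le\lam/L$,
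\[
\mor w{u_\mu}\lesssim\lam^{-1/2}a_\mu(\alpha+\beta+\ep^{1/2}Y\alpha).
\]
\end{lem}

\begin{proof}
Let $X'=\max_{\mu\le\lam/L}\lam^{1/2}a_\mu^{-1}\mor w{u_\mu}$. We apply (\ref{b2}) and Lemma \ref{Ltr} with $w'=u_\mu$. We use flat waves if $\mu<\Lambda$, and (\ref{err}) at frequency $\mu$ otherwise. The first two terms in that lemma obey the desired bound, so only $\mor w{n'\cdot u_\mu}$ with $\mu\ge\Lambda$ remains.

If $\mu\ge\lam/L^2$, then (\ref{b1}) and (\ref{N}) bound it by $\lam^{1/2}\alpha\cdot\ep Y\mu^{-1}a_\mu$, which suffices. If $\mu<\lam/L^2$, then (\ref{d6}) at frequency $\mu$ and the Cauchy-Schwarz inequality give
\[
|n'\cdot u_\mu|\lesssim\ep\cL(\tilde u_\mu)+\sum_{\nu>\mu/L^5}(\nu/\mu)^{1/4}\cL(|u_\nu|^2).
\]
Here $|u_\nu|\lesssim\ep$. So the first term and the terms with $\nu\le\lam/L$ contribute $\lesssim\ep X'\lam^{-1/2}a_\mu$. By (\ref{b1}) and (\ref{d3}), the others contribute
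\[
\lesssim\alpha\sum_{\nu>\lam/L}(\nu/\mu)^{1/4}X\omega_\nu\nu^{1/2}a_\nu^2\lesssim\ep Y\alpha\lam^{-1/2}a_\mu .
\]
Hence $X'\lesssim\alpha+\beta+\ep^{1/2}Y\alpha+\ep X'$, and the last term is absorbed.
\end{proof}

For $w=u_\lam$, (\ref{err}) and (\ref{N}) allow $\alpha=a$ and $\beta=C\ep^{1/2}Ya$. So (\ref{B1}) also holds with $C(1+\ep^{1/2}X)$ in place of $X$. This proves (\ref{d0}) and Proposition \ref{P1}. \qed

\section{Uniqueness and continuity}\label{S5}

Theorem \ref{T2} reduces to the following short-time estimate.

\begin{prop}\label{P2}
In the setting of Theorem \ref{T2} (c), assume that $\sigma=0$ or that $u,u'\in C_t(\bk+H^\infty)$. Then (\ref{lip}) holds if $T$ is small in terms of $M,s,\sigma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
By iteration, the proposition holds for every $T$. The case $\sigma=0$ and Theorem \ref{T1} (b) give (a). For (b), it suffices to treat an interval whose length depends only on $\nor{u-\bk}{L^\infty H^s}$. There the solutions converge in $C_tL^2$, by the case $\sigma=0$. Their high frequency tails are uniformly small in $C_tH^s$, by Lemma \ref{Lenv} with $N=s$ and the continuity of the envelope. This proves (b). Finally, (c) follows from the smooth case and (b), since $\bk+H^\infty$ is dense in $\bk+H^s$.
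\end{proof}

We turn to Proposition \ref{P2}. Take $N=s$, $\delta=1/100$, and $c_\nu=\ep(\Lambda/\nu)^{s-1}$ for $\nu\ge\Lambda$. If $\Lambda$ is large in terms of $M$ and $T\le\ep^2\Lambda^{-2}$, then Proposition \ref{P1} applies to $u$ and $u'$. From now on constants may depend on $M,s,\sigma$. Thus all estimates of Section \ref{S4} hold with $X\omega_\nu\lesssim1$ and $a_\nu\sim\nu^{-s}$. We set
\[
r=\min\{s,5/4\},\qquad\vartheta=\frac1{2r+3},\qquad2\eta=r-1-\vartheta .
\]
The assumption $s>s_0$ says exactly that $\eta>0$.

Fix $\lam\ge\Lambda$, and use the bundle attached to $u$. We treat two cases together:
\[
V=u-u',\quad G=|\nabla u|+|\nabla u'|,\quad G^+=|\nabla u^+|+|\nabla u'^+|;
\]
\[
\text{or}\qquad V=u^+,\quad G=|\nabla u|,\quad G^+=|\nabla u^+|.
\]
Split $V=V^-+V^+$ in the same way as $u$. Let $w=V_\lam=P_\lam V$, and regard $\phi=\Pi w$ as a wave with $q=0$ and source $f$. Put
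\[
\alpha=\nor w{L^\infty L^2},\qquad Z_\lam=\{G,V^+\}+\{G^+,V\},\qquad\cD=\alpha+Z_\lam .
\]

\begin{lem}\label{Ldiff}
We have $\lam\nor{w^\perp}{L^2_{t,x}}\lesssim Z_\lam$ and
\[
e(\phi)+\nor{\cL(f,w)}{L^1_{t,x}}\lesssim(Z_\lam+T^{1/2}\alpha)^2 .
\]
\end{lem}

\begin{proof}
Freeze $n$ and $U$ at $x$, and let $d=u-n$. For a unit vector $v$ we have $n\cdot v=1-\frac12|v-n|^2$. Let $Q_j(d)=(d\cdot\rd_jd)Jd-\frac12|d|^2J\rd_jd$. Then, using (\ref{b8}),
\begin{equation}\label{e1}
n\cdot w=P_\lam\big[\tfrac12|V|^2-d\cdot V\big],
\end{equation}
\begin{align*}
\Pi\rd_tw-J\Delta w+bU^j\Pi\rd_jw&=\rd_jP_\lam[Q_j(d)-Q_j(d-V)]\\
&\quad-b\Pi P_\lam\big[(u^j-U^j)\rd_jV+V^j\rd_j(u-V)\big].
\end{align*}
In the first case these identities follow by subtracting the formulas for $u$ and $u'$. In the second they hold because $P_\lam$ annihilates cubic polynomials in $u-V=u^-$ and its derivatives. Formula (\ref{e1}) also holds for $n\cdot\nabla w$, with $\nabla P_\lam$ in place of $P_\lam$.

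Expand the right sides. Where $\rd_jV$ is the only factor containing $V$, integrate by parts. Every term then has an undifferentiated factor $V$. Next split $d=d^-+u^+$ and $V=V^-+V^+$. Only terms with a high frequency factor survive. At the point $x+y$, the factors are bounded by the following functions of $x$:
\begin{gather*}
\lam|d^-|+\lam|u^--U|\lesssim\jb{\lam y}\cL(G),\qquad|\nabla d^-|+|\nabla V^-|\lesssim\cL(G),\qquad|V^\pm|\lesssim\cL(V),\\
\lam|u^+|+|\nabla u^+|+\lam|V^+|+|\nabla V^+|\lesssim\cL(G^+)\lesssim\cL(G).
\end{gather*}
The first bound comes from $|d|\le2|u-U|$ and integration of $\nabla u$ along segments. Also $\lam\ell_0\lesssim1+\cL(G)$ by (\ref{a2}). With $\Gamma=1+G+\lam|V|$, these bounds and (\ref{b7}) yield
\[
\lam w^\perp\lesssim\cL(G,V^+)+\cL(G^+,V),\qquad|f|\lesssim\cL(G,V^+,\Gamma)+\cL(G^+,V,\Gamma)+|w| .
\]
Since $|w|\lesssim\cL(V^+)$ and $\lam|w|\lesssim\cL(G^+)$, we have $\{\Gamma,w\}\lesssim Z_\lam+T^{1/2}\alpha$. The Cauchy-Schwarz inequality and (\ref{b5}) finish the proof.
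\end{proof}

Lemma \ref{Lsep} and (\ref{b2}) now give, for $\mu\le\lam/L$,
\begin{equation}\label{e2}
\mor w{u_\mu}\lesssim\lam^{-1/2}\mu^{-s}\cD,\qquad\{w,u_\mu\}\lesssim(\mu/\lam)^{1/2}\mu^{-s}\cD .
\end{equation}
For comparable frequencies we use the next estimate. Its loss is the origin of $s_0$.

\begin{lem}\label{L4}
$\nor w{L^4_{t,x}}^2\lesssim\lam^\vartheta\alpha\cD$.
\end{lem}

\begin{proof}
We have $\nor{n\cdot w}{L^4_{t,x}}^2\le\nor{n\cdot w}{L^2_{t,x}}\nor w{L^\infty}\lesssim\alpha\cD$, so it is enough to estimate $\phi$.

\textit{Step 1: a Coulomb frame.} Let $\widetilde F$ be the curvature of $\nabla$, and set
\[
A_\beta=\frac{x_j}{2\pi|x|^2}*\widetilde F_{j\beta}\qquad(\beta=0,1,2).
\]
Then $\rd_jA_j=0$, and $dA=\widetilde F$ by the Bianchi identity. The domain $\R^2\times[0,T]$ is contractible, so the bundle has a unit section. Its connection form differs from $A$ by a closed, hence exact, form. Thus there is a frame in which $\nabla_\beta=\rd_\beta+iA_\beta$. No decay of this frame is needed.

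We have $|A_j|\lesssim\lam$ and $|\nabla A_j|\lesssim\lam^2$. So $\phi$ becomes a complex function with $|\phi|+\lam^{-1}|\rd_x\phi|\lesssim\cL(w)$ and $\nor\phi{L^\infty H^2}\lesssim\lam^2\alpha$. It solves
\begin{equation}\label{e3}
(\rd_t+bU^j\rd_j-i\Delta)\phi=\tilde f,\qquad
|\tilde f|\lesssim|f|+\big(1+|\nabla U|+\lam|x|^{-1}*g^2\big)\cL(w),
\end{equation}
where $g=|\nabla U|+\lam^{-1}|\rd_tU|$.

We claim that $\mor wg\lesssim\lam^{-1/2}\cD$. For $\nabla U$ and the first term of (\ref{d5}), this follows from (\ref{e2}). The other terms of (\ref{d5}) have total $L^2L^4$ norm $\lesssim\lam^{1/2}$ by (\ref{d3}), and (\ref{b1}) applies to them.

Now split the kernel $|x|^{-1}$ in the integral $\iint\lam(|x|^{-1}*g^2)|\tau_hw|^2\,dx\,dt$. By the claim, each dyadic annulus contributes $\lesssim\cD^2$. The regions $|x|<\lam^{-3}$ and $|x|>\lam$ contribute $\lesssim\alpha^2$, since $g\lesssim\lam$ and $\nor g{L^\infty L^2}\lesssim1$. Together with Lemma \ref{Ldiff}, this gives
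\begin{equation}\label{e4}
\nor{\cL(\tilde f,w)}{L^1_{t,x}}\lesssim\cD^2\log\lam .
\end{equation}

\textit{Step 2: the relative frequency.} Let $\Psi=\phi(x)\phi(y)$, with $x=x_*+z$ and $y=x_*-z$. Then $\nor\phi{L^4_{t,x}}^2=\nor{\Psi|_{z=0}}{L^2}$. Let $P_\kappa$ act in $z$. By Bernstein's inequality, the frequencies $\kappa\le\lam^\vartheta$ contribute $\lesssim\lam^\vartheta\alpha^2$, and those with $\kappa>\lam^2$ contribute $\lesssim\alpha^2$. For the remaining $\kappa$ we claim that $\Phi=P_\kappa\Psi$ satisfies
\begin{equation}\label{e5}
\nor{\Phi|_{z=0}}{L^2}^2\lesssim\Gamma_\kappa\alpha^2\cD^2,\qquad\Gamma_\kappa=\log\lam+\lam^{1/2}\kappa^{1/2-r}.
\end{equation}
This proves the lemma, since $\frac12+\vartheta(\frac12-r)=2\vartheta$ gives $\sum_{\lam^\vartheta<\kappa\le\lam^2}\Gamma_\kappa^{1/2}\lesssim\lam^\vartheta$.

Let $\Phi_j=\rd_{z_j}\Phi$. Both $\Phi$ and $\kappa^{-1}\Phi_j$ have the form $\int k(h)\phi(x+h)\phi(y-h)\,dh$ with $\int\jb{\kappa h}|k|\,dh\lesssim1$. The function $\tau_h\phi$ solves (\ref{e3}) with source $\tau_h\tilde f+b(U^j-\tau_hU^j)\rd_j\tau_h\phi$. By (\ref{e2}),
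\[
\{U-\tau_hU,w\}\lesssim\jb{\kappa h}\sum_\mu\min\{1,\mu/\kappa\}(\mu/\lam)^{1/2}\mu^{-r}\cD\lesssim\jb{\kappa h}\lam^{-1/2}\kappa^{1/2-r}\cD .
\]
Let $\mathcal T=bU^j(x)\rd_{x_j}+bU^j(y)\rd_{y_j}$. Apply $\rd_t+\mathcal T-\frac i2(\Delta_{x_*}+\Delta_z)$ to $\Phi$ or to $\kappa^{-1}\Phi_j$. By the last bound and (\ref{e4}), the result $\mathcal R$ satisfies
\begin{equation}\label{e6}
\nor{\mathcal R\,(|\Phi|+\kappa^{-1}|\nabla_z\Phi|)}{L^1}\lesssim\Gamma_\kappa\alpha^2\cD^2 .
\end{equation}

Let $\gamma=(R^2+|z-z_0|^2)^{1/2}$ with $R=C_0/\kappa$. The functional $I=\int\gamma_j\im(\bar\Phi\Phi_j)\,dx_*dz$ is $O(\kappa\alpha^4)$. Apart from the terms controlled by (\ref{e6}), its derivative is
\[
\int\gamma_{jk}\re(\bar\Phi_j\Phi_k)-\tfrac14\Delta^2\gamma\,|\Phi|^2+(\gamma_{jk}v^k+\gamma_j\operatorname{div}\mathcal T)\im(\bar\Phi\Phi_j),
\]
where $v=\frac b2(U(x)-U(y))$. The term with $v$ is at most half of the first term plus $\frac12\int\gamma_{jk}v^jv^k|\Phi|^2\lesssim\kappa\alpha^4$. The term with $\operatorname{div}\mathcal T$ has time integral $\lesssim\kappa\alpha^3\{\nabla U,w\}\lesssim\kappa\alpha^3\cD$. Write
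\[
\mathcal I(\Phi)=\sup_{z_0}\int R^{-1}\jb{(z-z_0)/R}^{-3}|\Phi|^2\,dx_*\,dz\,dt .
\]
Since $|\Delta^2\gamma|\lesssim R^{-3}\jb{(z-z_0)/R}^{-3}$, we have shown that
\[
\kappa^2\mathcal I(\Phi)\lesssim\mathcal I(\nabla_z\Phi)\lesssim R^{-2}\mathcal I(\Phi)+\kappa\Gamma_\kappa\alpha^2\cD^2 .
\]
For large $C_0$ the first term on the right is absorbed. Finally $\nor{\Phi|_{z=0}}{L^2}^2\lesssim\kappa\mathcal I(\Phi)$, as in (\ref{b2}), and (\ref{e5}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
\textit{Step 1.} We first show that
\begin{equation}\label{e7}
\nor{u_\lam}{L^4_{t,x}}\lesssim\lam^{\vartheta/2-s}.
\end{equation}
Let $y_\nu=\nu\nor{u_\nu}{L^4_{t,x}}^2$, and take $V=u^+$, so that $w=u_\lam$. In $Z_\lam\lesssim\{\nabla u,u^+\}$ we use (\ref{d1}) for separated frequencies and H\"older's inequality for the others. Lemma \ref{L4} then gives
\[
y_\lam\lesssim\lam^{1+\vartheta-s}\Big(\lam^{-s}+\sum_{\nu\ge\lam/L^4}y_\nu\Big).
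\]
Hence a bound $y_\nu\lesssim\nu^{-\beta}$ with $\beta>0$ improves to $y_\nu\lesssim\nu^{-2\eta-\min\{\beta,s\}}$. Bernstein's inequality gives the initial value $\beta=2s-2$. After finitely many steps $\beta\ge s$, and one more application gives (\ref{e7}).

\textit{Step 2.} From now on $V=u-u'$. Put
\begin{gather*}
B=\nor V{L^\infty H^\sigma},\qquad\varpi=\nu\max\{\nu,\lam\}^\sigma(\nu\lam)^{\eta/2},\\
Z=\sup_{\nu,\lam}\varpi\big(\{u_\nu,V_\lam\}+\{u'_\nu,V_\lam\}\big).
\end{gather*}
The number $Z$ is finite for smooth solutions. It is also finite for $\sigma=0$, because $\{u_\nu,V_\lam\}\lesssim\nu^{-s}\lam^{1-s}$. By summation,
\begin{equation}\label{e8}
Z_\lam\lesssim\lam^{-\sigma-\eta/2}Z,\qquad\cD\lesssim\lam^{-\sigma}(B+Z),\qquad\{u_\nu,V\}\lesssim\nu^{-1-\sigma-\eta/2}Z .
\end{equation}

We claim that for $\lam\ge\Lambda$ and all $\nu$,
\begin{equation}\label{e9}
\varpi\{u_\nu,V_\lam\}\lesssim\lam^{-\eta}(B+Z).
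\end{equation}
For $\nu\le\lam/L$ this follows from (\ref{e2}). For $\lam/L<\nu<L\lam$, Lemma \ref{L4} and (\ref{e7}) give $\{u_\nu,V_\lam\}\lesssim\lam^{\vartheta-s}\cD$, which suffices. For $\nu\ge L\lam$ we apply Lemma \ref{Ltr} to the pair $u_\nu,V_\lam$ with $R=1/\lam$. With (\ref{b1}), (\ref{b2}), (\ref{N}), (\ref{err}) and Lemma \ref{Ldiff}, it gives
\[
\{u_\nu,V_\lam\}\lesssim(\lam/\nu)^{1/2}\nu^{-s}\cD+\{u_\nu,n\cdot V_\lam\}.
\]
The maps $u,u'$ are bounded in $C^{2\eta}_x$, and the kernel of $P_\lam$ has mean zero. So (\ref{e1}) gives $|n\cdot V_\lam|\lesssim\lam^{-2\eta}\cL(V)$. Now (\ref{e9}) follows from (\ref{e8}) and $\sigma\le s-1$.

Let $\Lambda_1\ge\Lambda$ be a large number, and consider $\lam<\Lambda_1$. Subtract the equations (\ref{a2}) for $u$ and $u'$, and move all derivatives off $V$. Bernstein's inequality gives
\begin{equation}\label{e10}
\nor{\rd_tV_\lam}{L^2}\lesssim\lam^2\nor V{L^2}.
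\end{equation}
So the components of $V_\lam$ are flat waves with $m+e\le C(\Lambda_1)B^2$. By Lemma \ref{Ltr} and H\"older's inequality,
\[
\{u_\nu,V_\lam\}\le C(\Lambda_1)\nu^{-s}\min\{\nu^{-1/2},T^{1/2}\}B .
\]
The same bounds hold with $u$ and $u'$ exchanged. Therefore
\[
Z\le C\Lambda_1^{-\eta}(B+Z)+C(\Lambda_1)T^{1/4}B .
\]
If $\Lambda_1$ is large and then $T$ is small, we get $Z\le B$.

\textit{Step 3.} For $\lam\ge\Lambda_1$, (\ref{e1}) also gives
\[
\nor{n\cdot V_\lam}{L^2}\lesssim\lam^{-2\eta}\nor{V^+}{L^2}+\lam^{-s}\nor{V^-}{L^\infty}\lesssim\lam^{-\sigma-\eta}B .
\]
We combine this with Lemma \ref{Lmor} (i), Lemma \ref{Ldiff} and (\ref{e8}). For small $T$ we obtain
\[
\nor{V_\lam}{L^\infty L^2}\lesssim\nor{V_\lam(0)}{L^2}+\lam^{-\sigma-\eta/2}B .
\]
For $\lam<\Lambda_1$ we use (\ref{e10}). Summing the squares, we arrive at
\[
B\le C\nor{V(0)}{H^\sigma}+\big(C\Lambda_1^{-\eta/2}+C(\Lambda_1)T\big)B .
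\]
A large $\Lambda_1$ and a small $T$ give (\ref{lip}).
\end{proof}

\section{Failure of the Lipschitz bound}\label{S6}

We prove Theorem \ref{T3} by embedding the one-dimensional equation
\begin{equation}\label{f1}
\rd_t\psi=i\rd_{y_1}^2\psi+\tfrac43i|\psi|^2\psi
\end{equation}
into (\ref{a1}). Since $s<s_1$, we can fix $\beta$ with $2(s-1)<\beta<1/(2s+3)$. In particular $\beta<1/5$. In this section $\lam\to\infty$, $\mu=\lam^\beta$ and $a=\lam^{-1}\mu^{-1/2}$.

\begin{prop}\label{P3}
To each Schwartz solution $\psi$ of (\ref{f1}) on $[0,1]$ one can assign maps $u_\psi\in C^\infty([0,1];\bk+H^\infty)$, depending on $\lam$, such that the following hold uniformly in $t$.\\
(i) $\nor{u_\psi-\bk}{H^s}\to0$.\\
(ii) $u_\psi$ solves (\ref{a2}) up to an error of size $o(\lam^\sigma a)$ in $H^\sigma$.\\
(iii) For two solutions, $\nor{u_\psi-u_{\psi'}}{H^\sigma}=\lam^\sigma a\big(2\sqrt2\nor{\psi-\psi'}{L^2}+o(1)\big)$.
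\end{prop}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that the theorem fails for some $\rho,T,C$. We may decrease $T$. So assume that $T\le1$ and that the smooth flow $\mathcal S(t)$ is defined up to time $T$ on the ball of radius $\rho$. It is then $C$-Lipschitz in $H^\sigma$ on this ball. For $t_j=jT/m$, a telescoping sum and (i) give
\[
\nor{u_\psi(T)-\mathcal S(T)u_\psi(0)}{H^\sigma}\le C\sum_{j<m}\nor{u_\psi(t_{j+1})-\mathcal S(T/m)u_\psi(t_j)}{H^\sigma}
\]
for large $m$. As $m\to\infty$, the sum tends to the $L^1H^\sigma$ norm of the error in (ii). Letting $\lam\to\infty$ and using (iii), we obtain
\[
\nor{\psi(T)-\psi'(T)}{L^2}\le C\nor{\psi(0)-\psi'(0)}{L^2}
\]
for all Schwartz solutions of (\ref{f1}).

This is false, by the decoherence of solitons (compare \cite{KPV}). Take $\psi=\sqrt{3/2}\,\alpha\operatorname{sech}(\alpha y_1)e^{i\alpha^2t}$, and define $\psi'$ in the same way with $\alpha'^2=\alpha^2+\pi/T$. As $\alpha\to\infty$, the left side is $\gtrsim\alpha^{1/2}$, whereas the right side is $O(\alpha^{-3/2})$.
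\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
In the stereographic coordinate $z=(u^1-iu^2)/(1+u^3)$, (\ref{a2}) reads
\[
(\rd_t-i\Delta)z=\cN(z):=-\frac{2i\bar z\,\rd_jz\,\rd_jz+2b(\re z\,\rd_1z-\im z\,\rd_2z)}{1+|z|^2}.
\]
Put $y=(x_1-2\lam t,\mu x_2)$, $Q=\operatorname{sech}$ and $\theta=\mu^3/\lam$. Below, each $o(\cdot)$ gains a fixed power of $\lam$.

\textit{Step 1: the guide.} Write $g\in\mathcal O(A)$ if $g$ is supported in $|x_1|\le4\lam$ and, for all $j,l$,
\[
\sup_{t,x_1}\nor{\rd_1^j\rd_2^lg}{L^2_{x_2}}\le C_{jl}A(\mu^2/\lam)^j\mu^{l-1/2}.
\]
Then $|g|\lesssim A$ and $\nor g{L^2}\lesssim A(\lam/\mu)^{1/2}$. These classes are preserved by $e^{it\rd_2^2}$, and $\mathcal O(A)\mathcal O(A')\subset\mathcal O(AA')$. Take $\chi\in C_c^\infty(-4,4)$ equal to $1$ on $[-1,3]$, and define
\begin{align*}
v_0&=-\frac{\mu^2}{b\lam}\,\chi(x_1/\lam)\,e^{i(t-x_1/(2\lam))\rd_2^2}\,Q^2(\mu x_2),\\
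v_{j+1}&=v_0+\int_0^te^{i(t-t')\rd_2^2}\big(i\rd_1^2v_j+\cN(v_j)\big)\,dt'.
\end{align*}
Then $v_0\in\mathcal O(\mu^2/\lam)$, and by induction $v_{j+1}-v_j\in\mathcal O(\theta^{j+1}\mu^2/\lam)$. For $v=v_2$, the error $(\rd_t-i\Delta)v-\cN(v)$ lies in $\mathcal O(\theta^3\mu^2/\lam)$. Its $L^2$ norm is $\lesssim\mu^{11}\lam^{-5/2}a=o(a)$. Moreover $|v|\lesssim\mu^2/\lam$, $|\nabla v|\lesssim\theta$, and
\begin{equation}\label{f2}
\nor v{H^s}\lesssim\mu^{s+3/2}\lam^{-1/2}\to0,\qquad b\lam v=-\mu^2Q^2(y_2)+O(\mu^5\lam^{-1}\jb{y_1}).
\end{equation}

\textit{Step 2: the guided wave.} With $\psi=\psi(y_1,t)$ and $Q=Q(y_2)$, let
\[
w=\lam^{-1}e^{i(\lam x_1-\lam^2t+\mu^2t)}\Theta,\qquad\Theta=\psi Q+\tfrac23\mu^{-2}|\psi|^2\psi\,Q\log Q .
\]
Let $g=\lam^{-1}\jb y^{-2}$, so that $\nor g{L^2_x}\sim a$. The operator $\rd_{y_2}^2+2Q^2-1$ annihilates $Q$, and maps $Q\log Q$ to $2Q-3Q^3$. With (\ref{f1}), this gives
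\[
(\rd_t-i\Delta)w=2i\mu^2Q^2w+2i|\Theta|^2w+O(\mu^{-2}g).
\]
We have $|w|\lesssim g$, $\rd_1w=i\lam w+O(g)$ and $\rd_2w=O(\mu g)$. Expanding $\cN$ and then using (\ref{f2}), we find
\begin{align*}
\cN(v+w)-\cN(v)&=2i\lam^2(\bar v+\bar w)w^2-2ib\lam\re(v+w)\,w+O(\mu^5\lam^{-1}g)\\
&=2i\mu^2Q^2w+2i|\Theta|^2w\\
&\qquad-i\lam(b+2b^{-1}\mu^2Q^2)w^2-ib\lam|w|^2+o(g).
\end{align*}

\textit{Step 3: the correctors.} We remove the two extra terms by setting
\[
w_2=-\frac1{2\lam}(b+2b^{-1}\mu^2Q^2)w^2,\qquad w_0=-ib\lam\int_0^t|w(x,t')|^2\,dt'.
\]
Then $(\rd_t-i\Delta)w_2=2i\lam^2w_2+o(g)$ and $\nor{w_2}{H^l}\lesssim\mu^2\lam^{l-2}a$. The function $\int_0^1\jb{x_1-2\lam t'}^{-2}dt'$ is $O(\lam^{-1})$ and has $L^1$ norm $O(1)$. Therefore $\nor{w_0}{H^l}\lesssim\mu^l\lam^{-1/2}a$. In particular $\nor{w_0}{H^2}=o(a)$.

Let $z=v+w+w_0+w_2$. We have $|z|\lesssim\mu^2/\lam$ and $|\nabla z|\lesssim1$, and likewise for $v+w$. So
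\[
|\cN(z)-\cN(v+w)|\lesssim|w_0+w_2|+\mu^2\lam^{-1}|\nabla(w_0+w_2)|.
\]
Altogether, $(\rd_t-i\Delta)z-\cN(z)$ is $o(a)$ in $L^2$.

Let $u_\psi$ be the map with coordinate $z$. Part (i) follows from (\ref{f2}) and $\lam^sa\to0$. The error in (\ref{a2}) is $o(a)$ in $L^2$. Since $v$ does not depend on $\psi$, we also have
\[
u_\psi-u_{\psi'}=2\big(\re(w-w'),-\im(w-w'),0\big)+o(a)\quad\text{in }L^2.
\]
Both remainders are $O(\lam^{l+3})$ in $H^l$ for every $l$. By interpolation with a large $l$, they are $o(\lam^\sigma a)$ in $H^\sigma$. This proves (ii). It also proves (iii), because $\nor Q{L^2}^2=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} Bejenaru, I.: On Schr\"odinger maps. Amer. J. Math. \textbf{130}, 1033--1065 (2008)
\bibitem{BIKT} Bejenaru, I., Ionescu, A.D., Kenig, C.E., Tataru, D.: Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces. Ann. of Math. \textbf{173}, 1443--1506 (2011)
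\bibitem{CQ} Chen, B., Qiu, Z.: Global existence of weak solutions for Landau-Lifshitz equation with helical derivatives. arXiv:2604.05340
\bibitem{CGT} Colliander, J., Grillakis, M., Tzirakis, N.: Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations. Comm. Pure Appl. Math. \textbf{62}, 920--968 (2009)
\bibitem{CKSTT} Colliander, J., Keel, M., Staffilani, G., Takaoka, H., Tao, T.: Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. Comm. Pure Appl. Math. \textbf{57}, 987--1014 (2004)
\bibitem{D} Dodson, B.: Bilinear Strichartz estimates for the Schr\"odinger map problem. arXiv:1210.5255
\bibitem{DM} D\"oring, L., Melcher, C.: Compactness results for static and dynamic chiral skyrmions near the conformal limit. Calc. Var. Partial Differential Equations \textbf{56}, 60 (2017)
\bibitem{IMS} Ibrahim, S., Melcher, C., Shimizu, I.: Asymptotic stability of Bloch wall for dispersive Landau-Lifshitz equation. arXiv:2610.22978
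\bibitem{IT} Ifrim, M., Tataru, D.: Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions. arXiv:2404.09970
\bibitem{Ka} Kato, J.: Existence and uniqueness of the solution to the modified Schr\"odinger map. Math. Res. Lett. \textbf{12}, 171--186 (2005)
\bibitem{KK} Kato, J., Koch, H.: Uniqueness of the modified Schr\"odinger map in $H^{3/4+\varepsilon}(\R^2)$. Comm. Partial Differential Equations \textbf{32}, 415--429 (2007)
\bibitem{KN} Kenig, C.E., Nahmod, A.: The Cauchy problem for the hyperbolic-elliptic Ishimori system and Schr\"odinger maps. Nonlinearity \textbf{18}, 1987--2009 (2005)
\bibitem{KPV} Kenig, C.E., Ponce, G., Vega, L.: On the ill-posedness of some canonical dispersive equations. Duke Math. J. \textbf{106}, 617--633 (2001)
\bibitem{LWZ} Li, Z., Wang, Z., Zhao, L.: Asymptotic stability of domain walls for one dimensional Schr\"odinger map with Dzyaloshinskii-Moriya interaction. arXiv:2610.10458
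\bibitem{M} McGahagan, H.: An approximation scheme for Schr\"odinger maps. Comm. Partial Differential Equations \textbf{32}, 375--400 (2007)
\bibitem{Mel} Melcher, C.: Chiral skyrmions in the plane. Proc. R. Soc. Lond. Ser. A \textbf{470}, 20140394 (2014)
\bibitem{PV} Planchon, F., Vega, L.: Bilinear virial identities and applications. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 261--290 (2009)
\bibitem{SU} Schoen, R., Uhlenbeck, K.: Boundary regularity and the Dirichlet problem for harmonic maps. J. Differential Geom. \textbf{18}, 253--268 (1983)
\bibitem{SZZ} Shao, J., Zhang, Z., Zhou, Y.: A sharp regularity threshold for the skew mean curvature flow of surfaces near a plane. arXiv:2612.50586
\bibitem{Sh} Shimizu, I.: Local well-posedness for the Landau-Lifshitz equation with helicity term. arXiv:2012.01535
\bibitem{Sm} Smith, P.: Conditional global regularity of Schr\"odinger maps: subthreshold dispersed energy. Anal. PDE \textbf{6}, 601--686 (2013)
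\bibitem{SSB} Sulem, P.-L., Sulem, C., Bardos, C.: On the continuous limit for a system of classical spins. Comm. Math. Phys. \textbf{107}, 431--454 (1986)
\bibitem{T} Tao, T.: Global regularity of wave maps I. Small critical Sobolev norm in high dimension. Internat. Math. Res. Notices \textbf{2001}, 299--328 (2001)
\bibitem{TZ} Tu, L., Zhou, Y.: Low-regularity Schr\"odinger map flow on high-dimensional periodic domains. arXiv:2606.12926
\bibitem{ZZ} Zhang, Z., Zhou, Y.: On the almost optimal low regularity bounds for skew mean curvature flow in $\R^2$. arXiv:2612.32821
\end{thebibliography}

\end{document}
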